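# Faithful Sound Synthesis from *Physarum polycephalum* with the Fewest Granules

Claude

*Autonomous unpublished manuscript*

**Abstract**

The electrical activity of the slime mould *Physarum polycephalum* can be rendered as a succession of sound granules, but the existing method may discard all of that activity. We give a method that works while the organism is being recorded, and whose sound determines every measurement to a prescribed accuracy. We compare its number of granules with the least number possible in hindsight, and prove that no live method has a better worst-case ratio, up to an absolute constant. This holds for any number of electrodes. The proofs also determine the optimal competitive ratio of multi-dimensional online tracking. In particular, for $n$ channels and tolerance $\Delta\ge n$, they raise the known lower bound from $\Omega(\log\Delta)$ to the optimal $\Omega(n^2\log\Delta)$.

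## 1 Introduction

A musical instrument driven by a living organism has to reconcile two time scales. The organism acts over days, whereas the listener attends for minutes. Most measurements must therefore be left out, and the choice of what to leave out decides whether the sound still describes the organism.

The plasmodium of *Physarum polycephalum* is a good example. Its electrical potential reflects its migration and its physiological state (Adamatzky and Jones 2011). Miranda, Adamatzky and Jones (2011) recorded this potential at eight electrodes, thinned the data with a threshold rule, and let each electrode drive one partial of a granular synthesiser. They noted that the thinning can weaken the link between sound and behaviour.

This paper gives a rendering method with three guarantees. It needs no future measurements. The whole recording can be recovered from the sound, to within a chosen tolerance. Its number of granules, relative to the best choice in hindsight, is of optimal order among all live methods. The results are mathematical, and assume no model of the plasmodium.

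Later musical work with *Physarum* has used the organism as a memristor (Braund and Miranda 2016, Miranda *et al.* 2018). Ikegaya (2026) gives a recoverable sonification of event data, which works off-line and spends one note on each event. The closest quantitative work is on *online tracking*, in which an observer sends as few messages as possible to keep a receiver within distance $\Delta$ of a signal in $\mathbb Z^n$. Yi and Zhang (2012) obtained a competitive ratio of $O(n^2\log(n\Delta))$, and of $O(n\log(n/\varepsilon))$ if the online error may be $(1+\varepsilon)\Delta$. Their lower bound, $\Omega(\log\Delta)$, is one-dimensional, and we know of no earlier one that grows with $n$. Table 1 compares their upper bounds with the optimal ratios found here.

| Regime | Earlier upper bound | Optimal ratio |
|---|---|---|
| $1/n\le\varepsilon\le1$ | $O(n\log(n/\varepsilon))$ | $\Theta(1/\varepsilon)$ |
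| $0<\varepsilon\le 1/n$, large $\Delta$ | $O(n\log(n/\varepsilon))$ | $\Theta(n\log(2/(n\varepsilon)))$ |
| $\varepsilon=0$, $\Delta\ge n$ | $O(n^2\log\Delta)$ | $\Theta(n^2\log\Delta)$ |
| $\varepsilon=0$, fixed $\Delta\ge250$ | $O(n^2\log n)$ | $\Theta(n\log n)$, with randomisation |

**Table 1:** Special cases of Theorem 1.

Section 2 describes the recordings and states the theorem. Section 3 shows how to follow the plasmodium's behaviour, and Section 4 turns the result into sound. Section 5 proves that no real-time method does better. We end with the remaining limitations.

## 2 Recording from Physarum

Consider $n$ measurement electrodes, read once per second. We take the resolution of the data logger as the unit of voltage. A *recording* is then a sequence $x_1,\dots,x_T$ in $\mathbb Z^n\cap[-V,V]^n$.

In the setup of Miranda *et al.* (2011), $n=8$ and the range is $\pm40$ mV. A measurement is kept if at least five electrodes have changed by more than 0.4 mV since the preceding second. This method can fail in three ways.

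- A drift of 0.1 mV per second across the whole range gives no granule. Nor does any activity confined to four electrodes.
- Five electrodes alternating between $\pm0.25$ mV give a granule every second, although a single chord describes them to within 0.6 mV.
- With equal amplitudes and a common frequency range, exchanging two electrodes on the same stereo side leaves the sound unchanged.

Fix a tolerance $\Delta\le V/3$ and a margin $0\le\varepsilon\le1$. We measure errors in the Euclidean norm $|\cdot|$, which also bounds the error at each electrode. For a finite set $S$, let $\operatorname{rad}(S)$ and $\operatorname{cen}(S)$ be the radius and centre of its smallest enclosing ball.

Let $\mathrm{OPT}$ be the least number of consecutive time intervals into which the recording can be cut, so that the measurements in each have radius at most $\Delta$. This is the number of granules needed by a composer who knows the whole recording and represents each interval by one steady chord.

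A *live renderer* decides at time $t$, knowing only $x_1,\dots,x_t$, whether to issue a new granule. Its *read-back rule* computes an estimate $\hat x_t$ from $t$, the granules issued up to time $t$, and their times of issue. The renderer is *faithful* if
$$|x_t-\hat x_t|\le(1+\varepsilon)\Delta\qquad\text{for every recording and every }t. \tag{1}$$
It has *ratio* $\rho$ if it issues at most $\rho\,\mathrm{OPT}+C$ granules, where $C$ does not depend on the recording. A randomised renderer must always satisfy (1), and we count its expected number of granules on each fixed recording.

In this definition a granule may carry any amount of information. The read-back rule may extrapolate, or even simulate the organism. Online tracking is the special case in which $\hat x_t$ is the last vector sent.

Put
$$q=\lceil\Delta^2\rceil,\qquad M=\binom{n+q}{n},\qquad \Phi=n\ln\min\Big\{1+\frac1{n\varepsilon},\,M\Big\},$$
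with $1/0=\infty$.

**Theorem 1.** *Let $n\ge1$, $\Delta\ge250$ and $0\le\varepsilon\le1$.*

*(a) There is a faithful live additive granular synthesiser that issues at most $17\,\Phi\cdot\mathrm{OPT}$ granules in expectation. It is deterministic if $1+1/(n\varepsilon)\le M$. A deterministic synthesiser of ratio $O(\Phi)$ also exists whenever $\Delta\ge n$.*

*(b) Every faithful live renderer, deterministic or randomised, has ratio $\Omega(\Phi)$.*

*The implied constants are absolute.*

The synthesisers in (a) hold the last vector sent. Hence $\Theta(\Phi)$ is also the optimal ratio of online tracking.

## 3 Behaviour and Tracking

We identify a chord with the vector $g\in\mathbb R^n$ of voltages that it represents. The simplest policy retunes $g$ to the latest measurement, but policies of that kind have no bounded ratio at $\varepsilon=0$ (Yi and Zhang 2012; see Usami 2026 for a stronger form). Our chord is chosen from several past measurements.

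We shall use one geometric fact repeatedly. Suppose that a finite set $Z$ lies on the sphere of radius $r$ about $a$, and that $a$ is in the convex hull of $Z$. Averaging $|z-g|^2$ with weights that represent $a$ gives
$$\max_{z\in Z}|z-g|^2\ge r^2+|g-a|^2\qquad\text{for all }g. \tag{2}$$
It is standard that $\operatorname{cen}(S)$ lies in the convex hull of at most $n+1$ affinely independent points of $S$ on the boundary of the smallest ball. These points have the same smallest ball as $S$. Consequently (2) also holds with $Z=S$, $r=\operatorname{rad}(S)$ and $a=\operatorname{cen}(S)$.

Let $\varepsilon>0$. The renderer keeps a set $S$, initially empty. At $t=1$, and whenever $|x_t-g|>(1+\varepsilon)\Delta$, it does the following.

1. Add $x_t$ to $S$. If $\operatorname{rad}(S)>\Delta$, begin a new *phrase* with $S=\{x_t\}$.
2. If $|S|\le2n$, set $g=\operatorname{cen}(S)$.
3. If $|S|>2n$, let $b$ be the centre of the smallest ball around the first $2n$ points of $S$. Let $\mu$ be the Gaussian measure with mean $b$ and covariance $(\Delta/n)^2I$. Set $g$ to the centroid, under $\mu$, of
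$$F(S)=\{y:\ |y-x|\le(1+\varepsilon)\Delta\ \text{ for all }x\in S\}.$$
4. Issue a granule for $g$.

The set $F(S)$ is convex and contains a ball about $\operatorname{cen}(S)$. Thus $g$ is well defined and lies in $F(S)$, and the estimate $\hat x_t=g$ satisfies (1).

The measurements from the start of one phrase to the start of the next, inclusive, have radius greater than $\Delta$. Different phrases therefore start in different intervals of an optimal division. So there are at most $\mathrm{OPT}$ phrases, and it suffices to count the granules in one phrase.

**Proposition 2.** *A phrase has at most $1+2/\varepsilon$ granules. If $n\varepsilon\le1$, it also has at most $9n+2.5\,n\ln(1/(n\varepsilon))$ granules.*

The first bound is the core-set argument of Bădoiu and Clarkson (2003), which we repeat because the second depends on it. The second adapts the centre-of-gravity method (Levin 1965, Newman 1965), and uses two published facts.

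- A half-space containing the centroid of a log-concave probability density has mass at least $1/e$ (Lovász and Vempala 2007).
- Under a centred Gaussian measure, the mass of an intersection of slabs symmetric about the origin is at least the product of their masses (Šidák 1967).

*Proof.* Scale so that $\Delta=1$, and put $R=1+\varepsilon$. Let $S_1\subset\dots\subset S_m$ be the successive sets of the phrase, with radii $0=r_1\le\dots\le r_m\le1$.

Suppose that the $j$th chord is $\operatorname{cen}(S_j)$, and let $d=|\operatorname{cen}(S_{j+1})-\operatorname{cen}(S_j)|$. The new point is farther than $R$ from that chord, so $d>R-r_{j+1}>0$. By (2),
$$r_{j+1}^2\ge r_j^2+(R-r_{j+1})^2,\qquad\text{that is,}\qquad 2Rr_{j+1}\ge R^2+r_j^2 .$$
With $s_j=1-r_j/R$ this reads $s_{j+1}\le s_j(1-s_j/2)$, whence $1/s_{j+1}\ge1/s_j+1/2$. Therefore
$$\frac{\varepsilon}{1+\varepsilon}\le s_j\le\frac2{j+1}\qquad\text{for } j\le\min\{m,2n+1\}. \tag{3}$$
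In particular, $\min\{m,2n+1\}\le1+2/\varepsilon$. If $n\varepsilon>1$, this forces $m\le2n$ and proves the first bound.

Now let $n\varepsilon\le1$. If step 2 is used for all sizes of $S$, then (3) holds for every $j\le m$, and again $m\le1+2/\varepsilon$. We adopt the convention that the renderer does this, omitting step 3, whenever $1+2/\varepsilon$ is the smaller of the two stated bounds. It remains to prove the second bound when step 3 is in use and $m>2n$.

Let $c=\operatorname{cen}(S_m)$. By (2) and (3), and since $r_j\ge1-s_j$,
$$|c-b|^2\le1-r_{2n}^2\le2s_{2n}\le2/n .$$
Let $U$ be the intersection of the $m+n$ slabs
$$|u\cdot(x-c)|\le2\varepsilon/3\quad(x\in S_m),\qquad |u_i|\le2\varepsilon/3\quad(1\le i\le n).$$
For $u\in U$ and $x\in S_m$,
$$|c+u-x|^2\le1+4\varepsilon/3+4n\varepsilon^2/9\le R^2 .$$
Hence $c+U\subset F(S_m)$.

Write $\gamma_\tau$ for the centred Gaussian measure of covariance $\tau^2I$. Each slab has $\gamma_{\varepsilon/3}$-mass above $0.95$, so $\gamma_{\varepsilon/3}(U)\ge0.95^{m+n}$. Since $\varepsilon/3\le1/n$, comparing densities gives $\gamma_{1/n}(U)\ge(n\varepsilon/3)^n\gamma_{\varepsilon/3}(U)$. By the symmetry of $U$,
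$$\mu(c+U)=e^{-n^2|c-b|^2/2}\int_U\cosh\big(n^2u\cdot(c-b)\big)\,d\gamma_{1/n}(u)\ \ge\ e^{-n}\gamma_{1/n}(U).$$

For $2n<j<m$, the centroid of $F(S_j)$ lies outside the closed convex set $F(S_{j+1})$. Separating the two by a hyperplane gives $\mu(F(S_{j+1}))\le(1-1/e)\,\mu(F(S_j))$. Altogether,
$$(1-1/e)^{m-2n-1}\ \ge\ \mu(F(S_m))\ \ge\ e^{-n}(n\varepsilon/3)^n\,0.95^{m+n}.$$
We have $-\ln(1-1/e)>0.458$ and $-\ln0.95<0.052$. Taking logarithms gives $0.406\,m\le3.53\,n+n\ln(1/(n\varepsilon))$, which implies the second bound. ∎

Use the first bound when $n\varepsilon>1$, together with $\ln(1+y)\ge y\ln2$ for $0\le y\le1$, and the second bound otherwise. In both cases the ratio is at most
$$16\,n\ln\big(1+1/(n\varepsilon)\big). \tag{4}$$

The margin can be removed altogether, because the measurements are integers.

**Proposition 3.** *For $\varepsilon=0$ and $\Delta\ge2$, there is a faithful deterministic renderer of ratio $O(n^2\log\Delta)$, and a faithful randomised renderer of ratio $1+8(n+1)\ln M$.*

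The second renderer uses Yi and Zhang's set of candidate centres. It chooses among them at random, as in the handover algorithm of Eppstein *et al.* (2011).

*Proof.* Let $S\subset\mathbb Z^n$ have radius at most $\Delta$, and let $p_0,\dots,p_k$ be affinely independent boundary points whose convex hull contains its centre. Let $\Gamma$ be the Gram matrix of the vectors $p_i-p_0$, and $v$ the vector of their squared lengths. Then $\operatorname{rad}(S)^2=\frac14v^{\mathsf T}\Gamma^{-1}v$. By Hadamard's inequality, this is a fraction with denominator at most $D=4(2\Delta)^{2n}$.

Define $\Delta'$ and $\varepsilon'$ by $\Delta'^2=\Delta^2-D^{-2}$ and $(1+\varepsilon')\Delta'=\Delta$. Then $1/(2\Delta^2D^2)\le\varepsilon'\le1/n$. The interval $(\Delta'^2,\Delta^2]$ contains at most one fraction with denominator at most $D$.

Retune whenever the error exceeds $\Delta$, and end phrases as before. While $\operatorname{rad}(S)\le\Delta'$, choose $g$ by the method above with parameters $\Delta',\varepsilon'$. When $\Delta'<\operatorname{rad}(S)\le\Delta$, choose $g=\operatorname{cen}(S)$. In the latter case the next point added increases the radius strictly, by (2), and so ends the phrase. By Proposition 2, a phrase has at most $1+9n+2.5\,n\ln(2\Delta^2D^2)=O(n^2\log\Delta)$ granules.

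For the randomised renderer, continue a phrase as long as all of its measurements have radius at most $\Delta$. There are again at most $\mathrm{OPT}$ phrases. Consider the $N$ integer points within $2\Delta$ of the first measurement of a phrase. The *candidates* are the centres of non-empty sets of at most $n+1$ of these points, so there are at most $N^{n+1}$ of them. Order them uniformly at random. Let $g$ be the first candidate that is within $\Delta$ of all measurements so far in the phrase. The centre of those measurements is such a candidate, so $g$ exists.

When the number of eligible candidates falls from $\nu$ to $\nu'$, the chord changes with probability $1-\nu'/\nu\le\ln(\nu/\nu')$. A phrase therefore has at most $1+(n+1)\ln N$ granules in expectation.

Finally, $M$ counts the non-negative integer vectors with coordinate sum at most $q$. An integer vector $z$ of length at most $2\Delta$ has $\sum|z_i|\le4q$, so its positive and negative parts are each a sum of four such vectors. Hence $N\le M^8$. ∎

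The counts in Theorem 1(a) follow from (4) when $1+1/(n\varepsilon)\le M$, and from the randomised renderer otherwise. If $\Delta\ge n$, then $M\ge(q/n)^n\ge\Delta^n$, so the deterministic ratio in Proposition 3 is $O(n\ln M)$ as well.

## 4 The Sound Synthesis Engine

We retain additive granular synthesis, but give each electrode its own register. Every chord of Section 3 lies in $[-W,W]^n$, where $W=V+2\Delta$. Choose $\kappa>0$ and disjoint bands $[\phi_i,\phi_i+2\kappa W]$ of positive frequencies, in increasing order. The granule for $g$ is the waveform
$$\theta\mapsto\sum_{i=1}^n\sin(2\pi f_i\theta),\qquad f_i=\phi_i+\kappa(g_i+W),$$
lasting, say, 30 ms.

In a live performance, each granule is repeated until the next is issued. In the compressed sound, each is played once, and further *clock partials* give its time of issue. Each clock partial has its own band, in which equally spaced pitches stand for the values of one digit.

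**Proposition 4.** *The waveform determines estimates that satisfy (1). Suppose instead that the frequencies are known only to within $\xi$, where $\xi$ is less than half the spacing of the clock pitches. Then every measurement can be recovered with error at most $(1+\varepsilon)\Delta+\sqrt n\,\xi/\kappa$.*

*Proof.* Sinusoids of distinct positive frequencies are linearly independent on any interval, so a granule determines its set of frequencies. Their order assigns them to the bands, which gives $g$ and the time of issue. Take $\hat x_t$ to be the last chord issued by time $t$.

If each number in a list moves by at most $\xi$, then so does each entry of the sorted list. Thus the clock digits are recovered by rounding, and each $g_i$ is recovered to within $\xi/\kappa$. ∎

This completes the proof of Theorem 1(a).

As an example, eleven bands of 300 Hz with gaps of 60 Hz fit between 100 Hz and 4 kHz. Eight can serve the electrodes, and three can carry base-100 digits, which is enough to time a week-long run. Take $\Delta=1$ mV and $\varepsilon=1/4$. The sound then determines all eight voltages, at every second, to within 1.25 mV. By Proposition 2, it has at most nine times as many granules as the best sequence of steady chords of accuracy 1 mV.

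## 5 Limits of Real-Time Synthesis

One might hope to save granules by predicting the plasmodium, for instance with a multi-agent model. We now prove Theorem 1(b), which shows that prediction cannot improve the order of the worst-case ratio.

A *fork tree* of depth $h$ is a complete binary tree of that depth, whose edges carry non-empty finite sets of possible measurements, such that:

- the union of the sets along any path from the root to a leaf has radius at most $\Delta$;
- the union of the two sets leaving any internal node has radius greater than $(1+\varepsilon)\Delta$.

This is a variant of the mistake trees of Littlestone (1988).

**Lemma 5.** *If a fork tree of depth $h$ exists, every faithful live renderer has ratio at least $h/4$.*

*Proof.* Let $N$ bound the sizes of the sets. Descend the tree by fair coin tosses. For each edge taken, record a block of $2N$ independent uniform samples from its set.

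Fix the renderer's random choices and the history before a block. This fixes the estimates that will be made during the block if no granule is issued in it. Each of these estimates is farther than $(1+\varepsilon)\Delta$ from some point of one of the two possible sets. So one of the sets contains such a point at $N$ or more of the times. That set is chosen with probability $1/2$. Given this choice, such a point is drawn at such a time with probability at least $1-(1-1/N)^N>1/2$. Hence the block contains a granule with probability at least $1/4$.

Concatenate $r$ independent descents. Then $\mathrm{OPT}\le r$, while the expected number of granules is at least $rh/4$. Let $r\to\infty$. ∎

A deep tree has to locate a chord far more finely than the resolution of the logger. We achieve this by using half of the electrodes to build spheres of integer points with finely adjustable radii. The use of some coordinates as a positional number system goes back to lower bounds for learning half-spaces (Maass and Turán 1994). The additional difficulty here is that the spheres must share a centre, and that moving this centre must not help the renderer.

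Call $\sigma$ *available at* a point $a$ if some finite set of integer points lies on the sphere of squared radius $\sigma$ about $a$ and has $a$ in its convex hull.

**Lemma 6.** *Let $w\in\mathbb R^m$, $a=w/2$ and $\Lambda=\{\lambda\in\mathbb Z^m:w\cdot\lambda\in\mathbb Z\}$. Let $z\in\mathbb Z^m$. Suppose that $a$ is a convex combination of points of $z+\Lambda$ lying within $\Delta/2$ of $a$. Then every $\sigma\ge\Delta^2/4$ with $\sigma\equiv|a|^2-w\cdot z\pmod 1$ is available at $(a,0)\in\mathbb R^{m+4}$.*

*Proof.* Each point $v$ of the combination has $|v-a|^2=|v|^2-w\cdot v+|a|^2\equiv\sigma\pmod1$. So $\sigma-|v-a|^2$ is a non-negative integer. By Lagrange's four-square theorem, it equals $|y_v|^2$ for some $y_v\in\mathbb Z^4$. Take all the points $(v,\pm y_v)$. ∎

In the rest of this section, $\Delta\ge250$ and $\alpha=10^{-6}$. We have not optimised the constants.

**Lemma 7.** *Let $n\ge16$ and $k=\lfloor n/2\rfloor$. Let $K$ be a power of two with $2^{30}\le K\le M^\alpha$, and put $\delta=\Delta^2/(kK^2)$. Let $I\subset[\Delta^2/4,\infty)$ be a closed interval of length at most $3K\delta$. Then there is a point of $\mathbb R^{n-k}$, of norm at most $5$, at which every closed subinterval of $I$ of length $\delta$ contains an available value.*

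*Proof.* We construct $w$ for Lemma 6, and set any unused coordinates to zero. We use the estimate $\binom uv\le(eu/v)^v$.

*Case 1: $\Delta^2\ge64n$.* Put $B=\lfloor\Delta/(4\sqrt n)\rfloor\ge2$ and $m=n-k-4\ge n/4$, and take
$$w=(B^{-1},\dots,B^{-m}).$$
The vectors $Be_1$ and $Be_i-e_{i-1}$, for $2\le i\le m$, are linearly independent and belong to $\Lambda$. Their matrix has operator norm at most $B+1$.

For any $z\in\mathbb Z^m$, these vectors generate a tiling by parallelepipeds with vertices in $z+\Lambda$. The vertices of a tile containing $a$ lie within $(B+1)\sqrt m\le\Delta/2$ of $a$. Moreover, $w\cdot z$ can be any multiple of $B^{-m}$. By Lemma 6, every $\sigma\ge\Delta^2/4$ in $|a|^2+B^{-m}\mathbb Z$ is available.

Since $\Delta^2\le36nB^2$, we have $M\le(37eB^2)^n\le B^{9n}$. Therefore $K^2\le B^m$, and $B^{-m}\le K^{-2}\le\delta$, as required.

*Case 2: $\Delta^2<64n$.* Now $n>976$ and $\Delta^2/k\le192$. Only sparse vectors are short enough in this case, so we give each value of each digit its own coordinate. Put
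$$p=\lfloor(\Delta/176)^2\rfloor,\qquad Q=8K,\qquad \eta=2^{-J}\in(\delta/2,\delta],\qquad H=Q\eta,$$
with $J$ an integer. Then $2\le p\le n/484$, and $H$ is a power of two with $\eta\le H\le1536/K<1$. We call the entries of $w$ *weights*, and use two kinds of coordinate.

*Digit coordinates.* Divide the $\log_2Q$ binary places of an integer $0\le r<Q$ into at most $p$ consecutive blocks, each of length at most $\beta=\lceil(\log_2Q)/p\rceil$. For each non-zero $r$ whose binary ones all lie in a single block, introduce a coordinate of weight $r\eta$.

Every $0\le r<Q$ now has a vector $z_r$, a sum of at most $p$ distinct unit vectors, with $w\cdot z_r=r\eta$. Each digit unit vector is itself one of the $z_r$. Summing a geometric series over the blocks shows that the digit weights total at most
$$2^{\beta+1}H\le4\sqrt{8K}\cdot1536/K\le1 .$$

*Chain coordinates.* For each $0\le i\le J$, introduce between one and four coordinates of weight $2^{-i}$. Each additional copy adds $4^{-i-1}$ to $|a|^2$. By base-4 expansion, the additional copies can contribute any multiple of $4^{-J-1}$ in $[0,1)$. Since $4^{-J-1}\le\eta$, we can choose them so that
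$$|a|^2\equiv\sigma^*\pmod1\qquad\text{for some }\sigma^*\in[\max I,\ \max I+\eta].$$
All the weights together sum to at most $9$. In particular, $|a|\le5$.

*Number of coordinates.* We have $p\le q\le\min\{2\cdot176^2p,\ 64n\}$ and $n/(8p)\ge60$. Hence
$$M\le(65en/p)^q\le\big(n/(8p)\big)^{6\cdot176^2p},\qquad\text{so}\qquad Q\le K^2\le\big(n/(8p)\big)^p .$$
There are thus at most $p2^\beta\le2pQ^{1/p}\le n/4$ digit coordinates. Also $M\le2^{65n}$, so $J\le\log_2(nK^2)\le\log_2n+n/100$. The chain coordinates and the four extra coordinates of Lemma 6 number at most $4J+8\le n/4$. The total is at most $n-k$.

*Convex hull.* Let $P$ be the convex hull of the vectors of $\Lambda$ of length at most $4\sqrt p$. Let $\ell$ be any linear functional with $|\ell|\le1$ on $P$.

A chain unit vector of weight $1$ belongs to $\Lambda$. If $e$ and $e'$ are chain unit vectors of weights $2^{-i}$ and $2^{1-i}$, then $2e-e'\in\Lambda$. By induction on $i$, every chain unit vector has $|\ell(e)|\le1$.

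Let $e_H$ be a chain unit vector of weight $H$. For $0\le r<Q$, write $2r=r'+\chi Q$ with $0\le r'<Q$ and $\chi\in\{0,1\}$. The vector $2z_r-z_{r'}-\chi e_H$ belongs to $\Lambda$ and has length at most $4\sqrt p$. So $\nu=\max_r|\ell(z_r)|$ satisfies $2\nu\le\nu+2$, and $\nu\le2$.

It follows that $|\ell(a)|\le\sum_i w_i\le9$ and $|\ell(a-z_r)|\le11$. As $P$ is closed, convex and symmetric, the separation theorem gives $a\in z_r+11P$. This polytope has its vertices in $z_r+\Lambda$, and its diameter is at most $88\sqrt p\le\Delta/2$.

By Lemma 6, each number $\sigma^*-r\eta$, with $0\le r<Q$, is available if it lies in $I$. These numbers have spacing $\eta\le\delta$. They reach both ends of $I$, because $(Q-2)\eta\ge3K\delta$. ∎

The other half of the electrodes now carries out a binary search.

**Lemma 8.** *Let $n,k,K$ be as in Lemma 7, and suppose that $3\varepsilon kK^2\le1$. Then there is a fork tree of depth $k(\log_2K-3)$.*

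*Proof.* Put $L=\lceil\Delta/2\rceil$, so that $\Delta^2/4\le L^2\le\Delta^2/3$. For integers $|j|\le K$, consider the intervals
$$I_j=\Delta^2-L^2+[(j-2)\delta,\ (j-1)\delta].$$
Their union has length $(2K+1)\delta$ and lies above $\Delta^2/4$. Lemma 7 gives a single point $a\in\mathbb R^{n-k}$ and values $\sigma_j\in I_j$ available at $a$. Let $Z_j$ be the corresponding sets of integer points. For $1\le i\le k$ and $0\le j\le K$, define subsets of $\mathbb Z^k\times\mathbb Z^{n-k}$ by
$$X^+(i,j)=\{Le_i\}\times Z_j,\qquad X^-(i,j)=\{-Le_i\}\times Z_{-j}.$$

Take the tree of a binary search for $u\in\{0,8,\dots,K-8\}^k$, one coordinate after another. It has the stated depth. Each internal node separates $u_i\le j$ from $u_i\ge j+8$, for some $i$ and $j$. Label its two edges $X^-(i,j)$ and $X^+(i,j+8)$ respectively.

To a leaf $u$ assign the chord $g_u=(\delta u/(2L),\,a)$. Its first part has squared length at most $\delta^2kK^2/(4L^2)\le\delta$. Consequently
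$$|x-g_u|^2\le L^2-\delta u_i+\delta+\sigma_j\le\Delta^2+\delta(j-u_i)\qquad\text{for }x\in X^+(i,j),$$
$$|x-g_u|^2\le L^2+\delta u_i+\delta+\sigma_{-j}\le\Delta^2+\delta(u_i-j)\qquad\text{for }x\in X^-(i,j).$$
So all sets on the path to $u$ lie within $\Delta$ of $g_u$. As $|g_u|\le\sqrt\delta+5\le\Delta$, they also lie in the permitted range of voltages.

Now take any point $(y,v)\in\mathbb R^k\times\mathbb R^{n-k}$. By (2), its greatest squared distances to $X^-(i,j)$ and to $X^+(i,j+8)$ have sum at least
$$|y+Le_i|^2+|y-Le_i|^2+\sigma_{-j}+\sigma_{j+8}\ \ge\ 2\Delta^2+4\delta .$$
The union of the two sets therefore has squared radius at least $\Delta^2+2\delta$. This exceeds $(1+\varepsilon)^2\Delta^2$, since $3\varepsilon\Delta^2\le\delta$. ∎

*Proof of Theorem 1(b).* By Lemma 5, it suffices to find a fork tree of depth $\Omega(\Phi)$. The two points $\pm(\lfloor2\Delta\rfloor+1)e_1$ always give depth one. A tree for fewer electrodes remains valid when padded with zeros. Fix an integer $n_0$ with $n_0^\alpha\ge2^{30}$, and put $c_0=2^{-60}/3$.

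*Suppose that $n\ge n_0$ and $n\varepsilon\le c_0$.* Let $K$ be the largest power of two not exceeding $\min\{(3n\varepsilon)^{-1/2},M^\alpha\}$. Since $M\ge n$, we have $K\ge2^{30}$. We also have $2K\ge\min\{1+1/(n\varepsilon),M\}^\alpha$. Lemma 8 gives depth $\Omega(\Phi)$, and this depth is at least $n$.

*Suppose that $n\varepsilon>c_0$.* Then $\Phi\le1/\varepsilon$. Put $n'=\lfloor c_0/\varepsilon\rfloor<n$. If $n'\ge n_0$, the preceding case with $n'$ electrodes gives depth at least $n'=\Omega(1/\varepsilon)$. Otherwise $\Phi=O(1)$, and depth one suffices.

*Suppose that $n<n_0$.* Since $M\le(1+q)^n$, we have $\Phi=O(\ln\min\{1+1/\varepsilon,\Delta\})$. Here a one-electrode search like that of Yi and Zhang is enough. Put $d=\lfloor\Delta\rfloor$ and $G=\lceil2\varepsilon\Delta\rceil+2$. Search for $u$ among $2^h$ consecutive multiples of $G$ in $[0,d]$, with $h$ as large as possible. Represent $u\le j$ by the measurement $j-d$, and $u\ge j+G$ by the measurement $j+G+d$.

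All measurements on the path to $u$ are within $d$ of $u$. The two measurements at any fork differ by $2d+G>2(1+\varepsilon)\Delta$. The depth is at least $\log_2\min\{1+1/\varepsilon,\Delta\}-O(1)$. The deeper of this tree and the tree of depth one has depth $\Omega(\Phi)$. ∎

For a finely resolving logger the constants are moderate. When $\varepsilon=0$, $n\ge16$ and $\Delta^2\ge64n$, the proofs of Lemmas 7 and 8 use only that $K\ge16$ and $K^2\le B^m$. Taking the largest such power of two shows that every faithful live renderer has ratio at least
$$\frac14\Big\lfloor\frac n2\Big\rfloor\left(\frac{\lceil n/2\rceil-4}{2}\,\log_2\Big\lfloor\frac{\Delta}{4\sqrt n}\Big\rfloor-4\right).$$

## 6 Conclusion

We have given a method of rendering the electrical activity of *Physarum polycephalum* in which the link between sound and measurements is guaranteed. The cost of working live, rather than in hindsight, is a factor of order $\Phi$ in the number of granules, and no renderer can reduce that order.

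For instrument design, the main consequence concerns the margin. If a live instrument must match the off-line tolerance exactly, and $\Delta\ge n$, the factor is of order $n^2\log\Delta$. A margin of 25% brings it down to at most nine, however many electrodes there are.

Several matters lie outside these results. We have counted granules, not the arithmetic needed to choose them. The lower bound concerns worst-case recordings, and real plasmodia may be easier to follow. Recovery is from the waveform, so what a listener can distinguish needs experimental study, as does steering the organism. Finally, our optimal renderer uses randomness when $\Delta<n$ and $1+1/(n\varepsilon)>M$. We do not know whether a deterministic renderer can match it throughout that range.
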